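\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhp}[theorem]{RH problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the large gap asymptotics\\ for the deformed Pearcey determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
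\maketitle

\begin{abstract}
We give a short proof of the theorem of Dai, Xu and Zhang on the large gap asymptotics of the deformed Pearcey determinant $\det(I-\gamma K^\Pe_{s,\rho})$, $0\le\gamma<1$, with the same constant term, error estimate and uniformity. The determinant splits into an even and an odd factor. Each factor is governed by a $2\times2$ Riemann--Hilbert problem with two simple saddle points, whose descent contours are a line and a circle. Its logarithmic derivative in $\gamma$ is then asymptotically a sum of residues, and one integration gives the whole expansion.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Near a cusp of the limiting density, the eigenvalues of many large Hermitian random matrices are described by the Pearcey process \cite{BK,BH,EKS,TW}. This determinantal process depends on a parameter $\rho\in\mathbb R$ and has the kernel
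\begin{equation}\label{kernel}
K^\Pe(x,y;\rho)=\frac{\cP(x)\cQ''(y)-\cP'(x)\cQ'(y)+\cP''(x)\cQ(y)-\rho\cP(x)\cQ(y)}{x-y},
\end{equation}
where
\begin{equation}\label{PQ}
\cP(x)=\frac1{2\pi}\int_{\mathbb R}e^{-\frac14t^4-\frac\rho2t^2+itx}\ud t,\qquad
\cQ(y)=\frac1{2\pi}\int_{\mathcal W\cup(-\mathcal W)}e^{\frac14t^4+\frac\rho2t^2+ity}\ud t.
\end{equation}
Here $\mathcal W$ is the wedge running from $e^{\pi i/4}\infty$ through $0$ to $e^{-\pi i/4}\infty$, and $-\mathcal W$ is its oriented image under $t\mapsto-t$. Thus $\cP$ is even, $\cQ$ is odd, and integration by parts gives
\begin{equation}\label{ode}
\cP'''=x\cP+\rho\cP',\qquad \cQ'''=-y\cQ+\rho\cQ'.
\end{equation}

Write $K^\Pe_{s,\rho}$ for the operator with kernel \eqref{kernel} on $L^2(-s,s)$. If each particle is kept independently with probability $\gamma$, then $\det(I-\gamma K^\Pe_{s,\rho})$ is the probability that no particle remains in $(-s,s)$. For the sine, Airy and Bessel processes, the asymptotics of such determinants can be found in \cite{BW,BB,BIP}. The Pearcey case, constant term included, is due to Dai, Xu and Zhang \cite{DXZ}. They derive a Hamiltonian system of eight equations from a $3\times3$ Riemann--Hilbert (RH) problem, and analyze that problem for both large and small $s$, using Pearcey and confluent hypergeometric parametrices. The constant is then extracted from differential identities for the Hamiltonian. The extensions to several intervals \cite{CM} and to the hard edge \cite{DXZh} follow the same scheme.

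In this paper we reach the asymptotic formula directly. We factor the determinant by parity and write each factor on a pair of contours, so that the cusp plays no further role. What is left is a $2\times2$ problem with two conjugate simple saddle points. We differentiate in $\gamma$ instead of $s$, so there is no unknown constant of integration, and we evaluate the derivative by residues. No Lax pair, nonlinear equation or small $s$ analysis is needed. Nor do we quote the asymptotics of any other determinant: the only asymptotic formula we take as known is the classical one for the parabolic cylinder function.

Several ingredients are borrowed. The even and odd Pearcey kernels are known to be hard edge Pearcey kernels; see \cite{DV} and \cite[Proposition 1.2]{LW}. The factorization of the $\rho$-derivative of such kernels is noted in \cite{DV}. Girotti \cite{Gir}, following Bertola and Cafasso \cite{BC}, expressed the undeformed hard edge determinant through a $2\times2$ RH problem. Proposition \ref{prop:factor} below combines these observations, and we prove it from \eqref{kernel}. We also use integrable operators \cite{IIKS}, the steepest descent method with parabolic cylinder functions \cite{DZ,Its}, and integration in the jump parameter as in \cite{DIK}. The idea of evaluating the Malgrange--Bertola form \cite{Ber} by residues comes from Its, Lisovyy and Prokhorov \cite{ILP}. Our contribution is to put these together into a short proof.

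\section{Statement of results}

\subsection{Large gap asymptotics}

For $0\le\gamma<1$ put
\[
F(s;\gamma,\rho)=\ln\det\left(I-\gamma K^\Pe_{s,\rho}\right),\qquad
\beta=\frac1{2\pi i}\ln(1-\gamma)\in i[0,\infty).
\]

\begin{theorem}[{\cite[Theorem 2.3]{DXZ}}]\label{thm:main}
As $s\to+\infty$,
\begin{multline}\label{main}
F(s;\gamma,\rho)=\frac{3\sqrt3\,\beta i}{2}s^{\frac43}-\sqrt3\,\rho\beta i\,s^{\frac23}-\frac{8\beta^2}{3}\ln s\\
-2\beta^2\ln\frac92+2\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(s^{-\frac23}),
\end{multline}
where $G$ is the Barnes function. The estimate is uniform for $\gamma$ in compact subsets of $[0,1)$ and $\rho$ in compact subsets of $\mathbb R$.
\end{theorem}

The Hamiltonian representation of $F$, through which \eqref{main} is obtained in \cite{DXZ}, is neither used nor reproved here.

\subsection{Two auxiliary determinants}

Throughout, $0\le\gamma\le\gamma_0<1$, $|\rho|\le\rho_0$, and $s$ is large. The threshold for $s$ and the constants in all asymptotic estimates for large $s$ depend only on $\gamma_0$ and $\rho_0$. Set
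\[
\lambda=\tfrac12s^{\frac43},\qquad \varepsilon=\rho s^{-\frac23},\qquad \phi(z)=\frac{z^2}2-\varepsilon z-\frac1z.
\]
At $\varepsilon=0$ we have $\phi'(e^{\pi i/3})=0$ and $\phi''(e^{\pi i/3})=3$. Hence for small $\varepsilon$ there is a simple zero $b$ of $\phi'$ near $e^{\pi i/3}$, analytic in $\varepsilon$. For $\alpha=\pm\frac12$ define, with principal powers of $z$,
\[
\theta(z)=\lambda\big(\phi(z)-\Re\phi(b)\big),\qquad a(z)=z^\alpha e^{\theta(z)},\qquad a(z)^{\frac12}=z^{\frac\alpha2}e^{\frac12\theta(z)}.
\]
Let $\Sigma_1$ be the line $2+i\mathbb R$, oriented upwards. Let $\Sigma_2$ be the positively oriented boundary of the sector
\[
\mathcal S=\{z:\ 0<|z|<|b|,\ |\arg z|<\tfrac{3\pi}4\};
\]
see Figure \ref{fig}. The function $a$ has Gaussian decay along $\Sigma_1$, and $1/a$ vanishes to infinite order at $0$ along $\Sigma_2$. Let $T_\alpha$ act on $L^2(\Sigma_1)$ by integration against $T_\alpha(w,w')\ud w'$, where
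\begin{equation}\label{T}
T_\alpha(w,w')=\frac{a(w)^{\frac12}a(w')^{\frac12}}{(2\pi i)^2}\int_{\Sigma_2}\frac{\ud z}{a(z)(w-z)(w'-z)}.
\end{equation}
This is a product of two Hilbert--Schmidt operators, so $\tau_\alpha(\gamma)=\det(I-\gamma T_\alpha)$ is an entire function of $\gamma$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.5,>=stealth]
\fill[gray!20] (-60:1) arc (-60:60:1) -- cycle;
\draw (0,0) -- (-135:1) arc (-135:135:1) -- cycle;
\draw[->] (.5,-1.4) -- (.5,1.4) node[right]{$\Sigma_1^*$};
\draw[dashed,->] (2,-1.4) -- (2,1.4) node[right]{$\Sigma_1$};
\draw[->] (100:1) arc (100:110:1) node[above left]{$\Sigma_2$};
\fill (60:1) circle (.03) node[above right]{$b$};
\fill (-60:1) circle (.03) node[below right]{$\bar b$};
\node[left] at (-.05,0) {$0$};
\node[left] at (.5,0) {$\cI$};
\node[right] at (1,0) {$\cC$};
\end{tikzpicture}
\caption{The contours. In Section \ref{sec:asy} the line $\Sigma_1$ is moved to $\Sigma_1^*$, which cuts off the shaded lens.}
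\label{fig}
\end{figure}

\begin{proposition}\label{prop:factor}
We have $\det(I-\gamma K^\Pe_{s,\rho})=\tau_{1/2}(\gamma)\,\tau_{-1/2}(\gamma)$.
\end{proposition}

\begin{proposition}\label{prop:tau}
For large $s$ the function $\tau_\alpha$ has no zero in $[0,\gamma_0]$. The branch of its logarithm that vanishes at $\gamma=0$ satisfies
\begin{multline}\label{tauasy}
\ln\tau_\alpha(\gamma)=2i\beta\big(\lambda\Im\phi(b)+\alpha\arg b\big)-\beta^2\ln\big(\lambda|\phi''(b)|\,|b-\bar b|^2\big)\\
+\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(\lambda^{-\frac12}).
\end{multline}
\end{proposition}

After a change of variables, \eqref{tauasy} agrees with the hard edge formula \cite[Theorem 2.2]{DXZh}, which we do not use. It also explains the number $\frac92$ in \eqref{main}: at $\varepsilon=0$, both $\phi''(b)$ and $|b-\bar b|^2$ equal $3$.

Section \ref{sec:RH} proves Proposition \ref{prop:factor} and relates $\tau_\alpha$ to an RH problem, which is analyzed in Section \ref{sec:asy}. The residue calculation in Section \ref{sec:proofs} then gives Proposition \ref{prop:tau} and Theorem \ref{thm:main}.

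\section{An RH formulation}\label{sec:RH}

\subsection{Proof of Proposition \ref{prop:factor}}

Let $\widetilde\Sigma_j=\frac12s^{2/3}\Sigma_j$. For $X>0$ and $r\in\mathbb R$ put
\[
f_\alpha(X;r)=\frac1{2\pi i}\int_{\widetilde\Sigma_1}w^{\alpha-1}e^{w^2-rw-X/w}\ud w,\qquad
g_\alpha(X;r)=\frac1{2\pi i}\int_{\widetilde\Sigma_2}z^{-\alpha-1}e^{-z^2+rz+X/z}\ud z.
\]
We write $\cP(x;r)$ and $\cQ(x;r)$ for the functions \eqref{PQ} with $\rho=r$.

\medskip\noindent\emph{Step 1: the Pearcey integrals.} We claim that for $x>0$ and $X=x^2/4$,
\begin{equation}\label{PQfg}
\begin{aligned}
\cP(x;r)&=e^{r^2/4}f_{1/2}(X;r), &\qquad \cP'(x;r)&=-\tfrac x2e^{r^2/4}f_{-1/2}(X;r),\\
\cQ(x;r)&=e^{-r^2/4}g_{-1/2}(X;r), & \cQ'(x;r)&=\tfrac x2e^{-r^2/4}g_{1/2}(X;r).
\end{aligned}
\end{equation}
The second column is the derivative of the first. For $\cP$, insert
\[
e^{-\frac14(t^2+r)^2}=\frac1{i\sqrt\pi}\int_{\widetilde\Sigma_1}e^{w^2-w(t^2+r)}\ud w
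\]
into \eqref{PQ} and do the Gaussian integral in $t$. For $\cQ$, combine the two wedges, substitute $u=t^2/2$, and expand the sine:
\[
\cQ(x;r)=\frac1{\pi i}\int_{-i\infty}^{i\infty}e^{u^2+ru}\,\frac{\sin(x\sqrt{2u})}{\sqrt{2u}}\ud u
=\frac1{\sqrt\pi}\sum_{k\ge0}\frac{x^{2k+1}}{(2k+1)!}(-2\partial_r)^ke^{-r^2/4}.
\]
Hankel's formula for $1/\Gamma$, in the variable $X/z$, gives
\[
\frac1{2\pi i}\int_{\widetilde\Sigma_2}z^{k-\frac12}e^{X/z}\ud z=\frac{X^{k+\frac12}}{\Gamma(k+\frac32)}=\frac{k!\,x^{2k+1}}{\sqrt\pi\,(2k+1)!}.
\]
Since $\sum_k\frac{z^k}{k!}(-2\partial_r)^ke^{-r^2/4}=e^{-r^2/4}e^{rz-z^2}$, the claim follows.

\medskip\noindent\emph{Step 2: the kernel.} Let $W$ be the numerator in \eqref{kernel}. By \eqref{ode}, $(\partial_x+\partial_y)W=(x-y)\cP(x)\cQ(y)$. By \eqref{PQ}, $\partial_\rho\cP=\frac12\cP''$ and $\partial_\rho\cQ=-\frac12\cQ''$. Therefore
\[
\partial_\rho W=\tfrac12(\partial_x-\partial_y)(\partial_x+\partial_y)W-\cP(x)\cQ(y)
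=\tfrac12(x-y)\big(\cP'(x)\cQ(y)-\cP(x)\cQ'(y)\big).
\]
Fix $y\ne0$ and let $\rho\to+\infty$. Then $\cP$ and its derivatives stay bounded, while by \eqref{PQfg} $\cQ$ and its derivatives are $\Boh(e^{-\rho^2/5})$. So $W\to0$, and
\[
K^\Pe(x,y;\rho)=\frac12\int_\rho^\infty\big(\cP(x;r)\cQ'(y;r)-\cP'(x;r)\cQ(y;r)\big)\ud r.
\]
The first term is even in each variable and the second is odd. Hence $K^\Pe_{s,\rho}$ is the direct sum of its restrictions to even and odd functions. As operators on $L^2(0,s)$, these have the kernels
\[
\frac y2\,\mathcal K_{1/2}\Big(\frac{x^2}4,\frac{y^2}4\Big)\quad\text{and}\quad
\frac x2\,\mathcal K_{-1/2}\Big(\frac{x^2}4,\frac{y^2}4\Big),\qquad
\mathcal K_\alpha(X,X')=\int_\rho^\infty f_\alpha(X;r)g_\alpha(X';r)\ud r.
\]

\medskip\noindent\emph{Step 3: the traces.} By Step 2, with indices taken modulo $n$,
\[
\tr(K^\Pe_{s,\rho})^n=\sum_{\alpha=\pm1/2}\int_{(0,s^2/4)^n}\int_{(\rho,\infty)^n}\prod_{j=1}^nf_\alpha(X_j;r_j)\,g_\alpha(X_j;r_{j-1})\ud r_j\ud X_j.
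\]
Insert the contour integrals, with variables $w_j$ and $z_j$ in the $j$th factor. The resulting integral converges absolutely, because $\Re(w-z)$ has a positive lower bound and $\int_0^{s^2/4}|e^{X/z}|\ud X=\Boh(|z|)$ as $z\to0$ on $\widetilde\Sigma_2$. The integrals over $r_j$ and $X_j$ give, respectively,
\[
\frac{e^{-\rho(w_j-z_{j+1})}}{w_j-z_{j+1}}\qquad\text{and}\qquad
\frac{w_jz_j}{w_j-z_j}\Big(e^{\frac{s^2}4(\frac1{z_j}-\frac1{w_j})}-1\Big).
\]
The term $-1$ contributes nothing, since its integrand is analytic in $z_j$ inside $\widetilde\Sigma_2$ and is $\Boh(|z_j|^{-1/2})$ at the vertex. So the summand with index $\alpha$ equals
\[
\frac1{(2\pi i)^{2n}}\int\prod_{j=1}^n\frac{\tilde a(w_j)}{\tilde a(z_j)}\,\frac{\ud w_j\ud z_j}{(w_j-z_j)(w_j-z_{j+1})},\qquad
\tilde a(z)=z^\alpha e^{z^2-\rho z-\frac{s^2}{4z}}.
\]
As $\tilde a(\frac12s^{2/3}z)$ is a constant multiple of $a(z)$, this is $\tr T_\alpha^n$. The two sides of the proposition are thus entire functions of $\gamma$ whose logarithms have the same Taylor series at $0$. \qed

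\subsection{An RH problem related to $\partial_\gamma\ln\tau_\alpha$}

We drop the index $\alpha$. Until the end of the proof of Proposition \ref{prop:tau}, we assume that $\tau(\gamma)\ne0$. By partial fractions,
\[
T(w,w')=\frac{\det(\mathbf f(w),\mathbf f(w'))}{2\pi i(w-w')},\qquad
\mathbf f=a^{\frac12}\begin{pmatrix}1\\ h\end{pmatrix},\qquad
h(w)=\frac1{2\pi i}\int_{\Sigma_2}\frac{\ud z}{a(z)(w-z)}.
\]
Put $\mathbf F=(I-\gamma T)^{-1}\mathbf f$. As in \cite{IIKS}, we take the commutator with multiplication by $w$:
\[
[w,T(I-\gamma T)^{-1}]=(I-\gamma T)^{-1}[w,T](I-\gamma T)^{-1}.
\]
The kernel $T$ is symmetric and rapidly decreasing. It follows that $T(I-\gamma T)^{-1}$ has the kernel $\det(\mathbf F(w),\mathbf F(w'))/(2\pi i(w-w'))$, and so
\begin{equation}\label{dgamma}
\partial_\gamma\ln\tau=-\tr\big(T(I-\gamma T)^{-1}\big)=\frac1{2\pi i}\int_{\Sigma_1}\det\big(\mathbf F(w),\mathbf F'(w)\big)\ud w.
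\end{equation}

Define two column vectors by
\[
v(z)=\begin{pmatrix}0\\1\end{pmatrix}+\frac\gamma{2\pi i}\int_{\Sigma_1}\frac{a(t)^{\frac12}\mathbf F(t)}{t-z}\ud t,\qquad
u(z)=\begin{pmatrix}1\\0\end{pmatrix}-\frac1{2\pi i}\int_{\Sigma_2}\frac{v(t)}{a(t)(t-z)}\ud t.
\]
Substituting the first formula into the second gives $a^{1/2}u=\mathbf f+\gamma T\mathbf F=\mathbf F$ on $\Sigma_1$. By the Plemelj formula, $Y=(u,v)$ solves the following problem, where $+$ denotes the left side of a contour.

\begin{rhp}\hfill
\begin{enumerate}
\item[\rm(1)] $Y$ is bounded and analytic off $\Sigma_1\cup\Sigma_2$.
\item[\rm(2)] $Y_+=Y_-\begin{pmatrix}1&\gamma a\\0&1\end{pmatrix}$ on $\Sigma_1$, and $Y_+=Y_-\begin{pmatrix}1&0\\-1/a&1\end{pmatrix}$ on $\Sigma_2$.
\item[\rm(3)] $Y(z)=I+\Boh(z^{-1})$ as $z\to\infty$.
\end{enumerate}
\end{rhp}

Liouville's theorem gives $\det Y=1$.

\section{Asymptotic analysis of the RH problem as $s\to+\infty$}\label{sec:asy}

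\subsection{First transformation: $Y\to\Psi$}

Let $\Sigma_1^*$ be the upward vertical line through $b$ and $\bar b$, and put $\Sigma=\Sigma_1^*\cup\Sigma_2$. The segment $\cI\subset\Sigma_1^*$ and the arc $\cC\subset\Sigma_2$, both running from $\bar b$ to $b$, bound a lens.

In the coordinates $x=\Re z$ and $t=|z|^2$ we have $\Re\phi=x^2-\varepsilon x-x/t-t/2$. Both partial derivatives vanish at $b$, so $2\Re b=\varepsilon+|b|^{-2}$ and $2\Re b=|b|^4$. This gives the first two of the relations
\begin{equation}\label{signs}
\begin{aligned}
\Re\theta(z)&=-\lambda\,\frac{(|z|^2-|b|^2)^2}{2|z|^2}, &\qquad& z\in\Sigma_1^*,\\
\Re\theta(z)&=\lambda(\Re z-\Re b)^2, && |z|=|b|,\\
\Re\theta(z)&\ge\frac\lambda{2|z|}, && z\text{ on the two radii of }\Sigma_2.
\end{aligned}
\end{equation}
The third holds because $\Re\phi=(\varepsilon|z|+|z|^{-1})/\sqrt2$ on the radii, while $\Re\phi(b)=-\frac34+\Boh(\varepsilon)$.

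Denote by $U_\rin$, $U_\rout$ the function $a^{1/2}u$ inside and outside $\mathcal S$. Denote by $V_\rL$, $V_\rR$ the function $a^{-1/2}v$ to the left and right of $\Sigma_1$. The jump conditions become
\begin{equation}\label{rel}
U_\rout-U_\rin=V_\rL,\qquad V_\rL-V_\rR=\gamma U_\rout,
\end{equation}
and they continue all four functions analytically to $\mathbb C\setminus(-\infty,0]$. Define
\begin{equation}\label{Psi}
\Psi=(U_j,V_k),\qquad
j=\begin{cases}\rin,&z\in\mathcal S,\\ \rout,&z\notin\overline{\mathcal S},\end{cases}\qquad
k=\begin{cases}\rL,&\Re z<\Re b,\\ \rR,&\Re z>\Re b.\end{cases}
\end{equation}
Let $\sigma_3=\diag(1,-1)$. The matrix $\Psi a^{-\sigma_3/2}$ differs from $Y$ only in the strip $\Re b<\Re z<2$, by a term with Gaussian decay. So it is bounded, analytic off $\Sigma$, and equal to $I+\Boh(z^{-1})$ at infinity. By \eqref{rel}, $\Psi_+=\Psi_-J$ on $\Sigma$, where
\begin{equation}\label{J}
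\begin{aligned}
J&=\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}\ \text{ on }\Sigma_1^*\setminus\cI, &\qquad
J&=\begin{pmatrix}1&\frac\gamma{1-\gamma}\\[2pt]0&\frac1{1-\gamma}\end{pmatrix}\ \text{ on }\cI,\\
J&=\begin{pmatrix}1&0\\-1&1\end{pmatrix}\ \text{ on }\Sigma_2\setminus\cC, &
J&=\begin{pmatrix}1-\gamma&0\\-1&1\end{pmatrix}\ \text{ on }\cC.
\end{aligned}
\end{equation}

From now on a prime means $\partial_z$ and a dot means $\partial_\beta$. For an invertible matrix function $A$ put
\[
\omega[A]=\tr\big(A^{-1}A'A^{-1}\dot A\big).
\]
If $C$ is invertible and independent of $z$, the product rule gives
\begin{equation}\label{omegajump}
\omega[AC]-\omega[A]=\tr\big(A^{-1}A'\dot CC^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{id}
\partial_\beta\ln\tau=\frac1{2\pi i}\int_{\Sigma_1^*\cup\cC}\tr\big(\Psi_-^{-1}\Psi_-'\dot JJ^{-1}\big)\ud z.
\end{equation}
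\end{lemma}

\begin{proof}
The functions $\omega_{j,k}=\omega[(U_j,V_k)]$ are analytic in $\mathbb C\setminus(-\infty,0]$. By \eqref{rel} and \eqref{omegajump},
\[
\omega_{\rout,\rL}-\omega_{\rout,\rR}=\dot\gamma\det(U_\rout,U_\rout'),\qquad \omega_{\rin,\rL}=\omega_{\rout,\rL}.
\]
Since $\mathbf F=U_\rout$, formula \eqref{dgamma} says that $2\pi i\,\partial_\beta\ln\tau$ is the integral of $\omega_{\rout,\rL}-\omega_{\rout,\rR}$ over $\Sigma_1$. Move the line to $\Sigma_1^*$. On $\cI$, write the integrand as
\[
(\omega_{\rin,\rL}-\omega_{\rin,\rR})+(\omega_{\rin,\rR}-\omega_{\rout,\rR}),
\]
and move the integral of the second bracket to $\cC$. The result is the integral of $\omega[\Psi]_+-\omega[\Psi]_-$ over $\Sigma_1^*\cup\cC$, and \eqref{omegajump} gives \eqref{id}.
\end{proof}

\subsection{Global parametrix}

Set
\[
\ell_1(z)=\int_{\cC}\frac{\ud t}{t-z},\qquad \ell_2(z)=\int_{\cI}\frac{\ud t}{t-z},\qquad
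N=\diag\big(e^{\beta\ell_1}a^{\frac12},\,e^{-\beta\ell_2}a^{-\frac12}\big).
\]
Both $\ell_j$ are branches of $\ln\frac{z-b}{z-\bar b}$. They agree outside the lens, and each jumps by $2\pi i$ across its own cut. Since $e^{2\pi i\beta}=1-\gamma$, the jump matrix of $N$ on $\Sigma$ is the diagonal part of $J$. Since $\beta$ is imaginary, the factors $e^{\pm\beta\ell_j}$ are bounded, and $\overline{N(\bar z)}=N(z)$.

\subsection{Local parametrices near $b$ and $\bar b$}

Let $B_+$ and $B_-$ be the discs of a small fixed radius $\delta$ about $b$ and $\bar b$. Near $b$ define $\zeta(z)$ by
\[
\tfrac12\zeta(z)^2=\theta(z)-\theta(b),\qquad \Re\zeta'(b)>0.
\]
Then $\lambda^{-1/2}\zeta$ is a conformal map that depends only on $\varepsilon$. At $\varepsilon=0$ we have $\zeta'(b)>0$, and the arcs $\cI$, $\cC$, $\Sigma_1^*\setminus\cI$, $\Sigma_2\setminus\cC$ leave $b$ in the directions $-\frac\pi2$, $-\frac\pi6$, $\frac\pi2$, $\frac{5\pi}6$. We take $\delta$ and $\varepsilon$ so small that, within distance $3\delta$ of $b$, the map $\zeta$ is conformal and $\arg\zeta$ on these arcs stays within $\frac\pi{24}$ of these values.

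Appendix \ref{app} gives entire functions $\mathsf U_j$, $\mathsf V_k$ of $\zeta$ that satisfy \eqref{rel}. In $B_+$ let $\Phi=(\mathsf U_j(\zeta),\mathsf V_k(\zeta))$, with $j$ and $k$ chosen as in \eqref{Psi}. Then $\Phi$ has the jump $J$. Write
\[
\Phi=m\Lambda,\qquad \Lambda=\diag\big(e^{\beta\ln_1\zeta+\zeta^2/4},\,e^{-\beta\ln_2\zeta-\zeta^2/4}\big),
\]
where $\ln_1\zeta$ is cut along $\cC$, $\ln_2\zeta$ is cut along $\cI$, and both are real for $\zeta>0$. Our choice of $\delta$ keeps each column well inside its sector \eqref{sectors}. Hence $m$ is bounded, $\det m=1$, and $m$ has the expansion \eqref{m}.

The function
\[
\chi=\ln_1\zeta-\ell_1=\ln_2\zeta-\ell_2
\]
is a branch of $\ln\frac{\zeta(z)(z-\bar b)}{z-b}$, so it is analytic in $B_+$. It satisfies $\chi=\frac12\ln\lambda+\Boh(1)$, $\chi'=\Boh(1)$ and
\begin{equation}\label{chi}
2\Re\chi(b)=\ln\big(\lambda|\phi''(b)|\,|b-\bar b|^2\big).
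\end{equation}
Consequently
\[
E=N\Lambda^{-1}=\big(z^{\alpha/2}e^{\theta(b)/2}e^{-\beta\chi}\big)^{\sigma_3}
\]
is analytic in $B_+$, and $\dot EE^{-1}=-\chi\sigma_3$. Since $\theta(b)$ and $\beta$ are imaginary, $E^{\pm1}$ and $E'$ are $\Boh(1)$. The local parametrix is
\[
P=E\Phi=MN,\qquad M=EmE^{-1}.
\]
It has the jump $J$, and $M^{\pm1}=\Boh(1)$ in $B_+$. On $\partial B_+$ we have $|\zeta|\asymp\lambda^{1/2}$, so \eqref{m} gives
\begin{equation}\label{match}
M-I=\Boh(\lambda^{-\frac12}),\qquad M'=\Boh(\lambda^{-\frac12}),\qquad \dot M=\Boh(\lambda^{-\frac12}\ln\lambda).
\end{equation}

In $B_-$ put $P(z)=\overline{P(\bar z)}$ and $M(z)=\overline{M(\bar z)}$. Then again $P=MN$. Moreover $P$ has the jump $J$, because $J$ is real and conjugation preserves the two sides of each contour. Outside the discs put $M=I$.

\subsection{Final transformation}

Define $R=\Psi(MN)^{-1}$.

\begin{lemma}\label{lem:R}
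We have $R_-^{-1}R_-'=\Boh(\lambda^{-1/2})$ uniformly on $\Sigma_1^*\cup\cC$.
\end{lemma}

\begin{proof}
This is the usual small norm argument; cf.\ \cite[Chapter 7]{Deift}. The function $R$ is bounded, equals $I+\Boh(z^{-1})$ at infinity, and is analytic off the contour $\Sigma_R$ formed by $\partial B_\pm$ and the part of $\Sigma$ outside the discs. Its jump matrix $J_R$ is $M^{\pm1}$ on the circles and $N_-JN_+^{-1}$ elsewhere. The latter differs from $I$ in one entry, which is $\Boh(|a|)$ on $\Sigma_1^*$ and $\Boh(1/|a|)$ on $\Sigma_2$. By \eqref{signs} and \eqref{match}, $J_R-I=\Boh(\lambda^{-1/2})$ in $L^2(\Sigma_R)$ and in $L^\infty(\Sigma_R)$. Now
\[
R(z)=I+\frac1{2\pi i}\int_{\Sigma_R}\frac{R_-(t)(J_R(t)-I)}{t-z}\ud t.
\]
The contour consists of a fixed number of segments, rays and circular arcs. So the boundary values of the Cauchy integral are bounded operators on $L^2(\Sigma_R)$, uniformly in $\varepsilon$. Taking boundary values gives $\|R_--I\|_{L^2}=\Boh(\lambda^{-1/2})$. By the Cauchy--Schwarz inequality, $R=I+\Boh(\lambda^{-1/2})$ at any fixed distance from $\Sigma_R$.

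We apply this estimate twice. With discs of radius $2\delta$, it bounds $\Psi P^{-1}-I$ in a fixed neighborhood of the closure of $B_\pm$. Next we use discs of radius $\delta/2$, and push the parts of $\Sigma_1^*$ and $\cC$ outside them a small fixed distance to their $+$ side. This continues $(\Psi N^{-1})_-$ analytically, and by \eqref{signs} it preserves the bounds on $J_R$. So the continuation is $I+\Boh(\lambda^{-1/2})$ in a fixed neighborhood of $(\Sigma_1^*\cup\cC)\setminus(B_+\cup B_-)$. In both cases Cauchy's estimate bounds the derivative.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:tau}}

\noindent\emph{Step 1: reduction to closed contours.} Insert $\Psi=RMN$ into \eqref{id}. The term containing $R'$ is
\[
\tr\big(R^{-1}R'\,MN\dot JJ^{-1}N^{-1}M^{-1}\big),
\]
with boundary values from the $-$ side. The matrix $\dot JJ^{-1}$ is upper triangular on $\Sigma_1^*$ and lower triangular on $\cC$. So $N\dot JJ^{-1}N^{-1}$ is $\Boh(1)$ on $\cI\cup\cC$ by \eqref{signs}, and $\Boh(|a|)$ on $\Sigma_1^*\setminus\cI$. By Lemma \ref{lem:R}, the integral of this term is $\Boh(\lambda^{-1/2})$. We may therefore replace $\Psi$ by $MN$ in \eqref{id}. We may also integrate over all of $\Sigma$, since $\dot J=0$ on $\Sigma_2\setminus\cC$.

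By \eqref{omegajump}, the new integrand is $\omega[P]_+-\omega[P]_-$ inside the discs. Outside the discs it is $\omega[N]_+-\omega[N]_-$: the matrix $N$ is diagonal and $J$ is triangular, so only the diagonal part of $J$ contributes. Let $\mathcal L$ be a loop in the right half-plane that surrounds the lens and both discs. All loops are oriented counterclockwise. We apply Cauchy's theorem to $\omega[P]$ in the four parts of each disc, and to $\omega[N]$ in the regions between $\mathcal L$ and the discs. This gives
\begin{equation}\label{three}
\partial_\beta\ln\tau=-\frac1{2\pi i}\oint_{\mathcal L}\omega[N]\ud z-\kappa_+-\kappa_-+\Boh(\lambda^{-\frac12}),
\end{equation}
where
\[
\kappa_\pm=\frac1{2\pi i}\oint_{\partial B_\pm}\big(\omega[P]-\omega[N]\big)\ud z.
\]
The symmetry of $P$ and $N$ under conjugation gives $\kappa_-=-\overline{\kappa_+}$. The minus sign appears because $\beta$ varies along the imaginary axis.

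\medskip\noindent\emph{Step 2: the outer loop.} On $\mathcal L$ the function $\ell=\ell_1=\ell_2$ is single-valued, and $\omega[N]=\beta(\ell^2)'+\ell\,(\ln a)'$. Integration by parts gives
\begin{equation}\label{outer}
-\frac1{2\pi i}\oint_{\mathcal L}\omega[N]\ud z=\frac1{2\pi i}\oint_{\mathcal L}\ell'\ln a\ud z
=\ln a(b)-\ln a(\bar b)=2i\big(\lambda\Im\phi(b)+\alpha\arg b\big).
\end{equation}

\medskip\noindent\emph{Step 3: the saddle points.} Since $P=MN$,
\[
\omega[P]-\omega[N]=\omega[M]+\tr\big(M^{-1}M'\dot NN^{-1}\big)+\tr\big(N'N^{-1}M^{-1}\dot M\big).
\]
On $\partial B_+$ we have $\dot NN^{-1}=\Boh(1)$, so the first two terms are $\Boh(\lambda^{-1/2})$ by \eqref{match}. In the third term, $N'N^{-1}=(\frac12\zeta\zeta'+\Boh(1))\sigma_3$ with a scalar error. Using $M=EmE^{-1}$, $\dot EE^{-1}=-\chi\sigma_3$ and $\det m=1$, and then \eqref{m} and $pq=\beta$, we find
\begin{align*}
\tr\big(\sigma_3M^{-1}\dot M\big)
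&=m_{22}\dot m_{11}-m_{11}\dot m_{22}+m_{21}\dot m_{12}-m_{12}\dot m_{21}-4\chi m_{12}m_{21}\\
&=\frac{2\beta+p\dot q-q\dot p+4\beta\chi}{\zeta^2}+\Boh(\lambda^{-2}\ln\lambda),
\end{align*}
with $p$ and $q$ as in \eqref{pq}. The function $\zeta'/\zeta$ has a simple pole at $b$ with residue $1$. Hence
\[
\kappa_+=\beta+\tfrac12(p\dot q-q\dot p)+2\beta\chi(b)+\Boh(\lambda^{-\frac12}).
\]
Let $\psi=\Gamma'/\Gamma$. By \eqref{pq},
\[
\tfrac12(p\dot q-q\dot p)=\beta\,\frac{\dot q}q-\frac12=-\beta\psi(1-\beta)-2\pi i\beta-\frac12.
\]
The last two terms are real, so they cancel in $\kappa_+-\overline{\kappa_+}$. Thus
\begin{equation}\label{kappa}
\kappa_++\kappa_-=2\beta-\beta\big(\psi(1+\beta)+\psi(1-\beta)\big)+4\beta\Re\chi(b)+\Boh(\lambda^{-\frac12}).
\end{equation}

\medskip\noindent\emph{Step 4: integration.} The Barnes function satisfies $G(1)=1$ and, by \cite[Equation 5.17.4]{DLMF},
\[
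\frac{\mathrm d}{\mathrm dz}\ln G(1+z)=\tfrac12\ln(2\pi)-\tfrac12-z+z\psi(1+z).
\]
Combining this with \eqref{chi} and \eqref{three}--\eqref{kappa}, we obtain
\begin{multline}\label{final}
\partial_\beta\ln\tau=2i\big(\lambda\Im\phi(b)+\alpha\arg b\big)-2\beta\ln\big(\lambda|\phi''(b)|\,|b-\bar b|^2\big)\\
+\partial_\beta\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(\lambda^{-\frac12}).
\end{multline}
This holds uniformly over all $\gamma\in[0,\gamma_0]$ with $\tau(\gamma)\neq0$. Now $\tau$ is entire and $\tau(0)=1$, so a zero in $[0,\gamma_0]$ would be a pole of the left-hand side. The bound \eqref{final} excludes this. Integrating \eqref{final} from $0$ to $\beta$ gives \eqref{tauasy}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Differentiating $\phi'(b)=0$ in $\varepsilon$ gives $\mathrm db/\mathrm d\varepsilon=1/\phi''(b)$. At $\varepsilon=0$ this is the real number $\frac13$, so $\Im b=\frac{\sqrt3}2+\Boh(\varepsilon^2)$. Also $\frac{\mathrm d}{\mathrm d\varepsilon}\phi(b)=-b$, and $\phi(b)=\frac32e^{2\pi i/3}$ at $\varepsilon=0$. Therefore
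\[
\Im\phi(b)=\frac{3\sqrt3}4-\frac{\sqrt3}2\varepsilon+\Boh(\varepsilon^3),\qquad
|\phi''(b)|\,|b-\bar b|^2=9+\Boh(\varepsilon).
\]
By Proposition \ref{prop:factor}, $F$ is the sum of \eqref{tauasy} over $\alpha=\pm\frac12$, and the terms $\alpha\arg b$ cancel. Since $\lambda=\frac12s^{4/3}$, each of $\lambda\varepsilon^3$, $\varepsilon$ and $\lambda^{-1/2}$ is $\Boh(s^{-2/3})$. We conclude that
\[
F=2i\beta s^{\frac43}\Big(\frac{3\sqrt3}4-\frac{\sqrt3}2\rho s^{-\frac23}\Big)-2\beta^2\ln\Big(\frac92s^{\frac43}\Big)+2\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(s^{-\frac23}),
\]
uniformly for $0\le\gamma\le\gamma_0$ and $|\rho|\le\rho_0$. This is \eqref{main}. \qed

\appendix
\section{Parabolic cylinder parametrix}\label{app}

The parabolic cylinder function $D_\nu(x)$ is entire in $x$ and $\nu$. We use two classical facts about it \cite[Sections 12.2(v) and 12.9(i)]{DLMF}:
\begin{gather}
D_\nu(x)-e^{\pi i\nu}D_\nu(-x)=\frac{i\sqrt{2\pi}\,e^{\pi i\nu/2}}{\Gamma(-\nu)}\,D_{-\nu-1}(-ix),\label{conn}\\
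D_\nu(x)=x^\nu e^{-x^2/4}\Big(1-\frac{\nu(\nu-1)}{2x^2}+\Boh(x^{-4})\Big),\qquad x\to\infty.\label{Dasy}
\end{gather}
The expansion is uniform in closed subsectors of $|\arg x|<\frac{3\pi}4$ and for $\nu$ in compact sets. Put
\begin{equation}\label{pq}
p=\frac{i\sqrt{2\pi}\,e^{2\pi i\beta}}{\Gamma(-\beta)},\qquad
q=\frac{i\,\Gamma(1-\beta)e^{-2\pi i\beta}}{\sqrt{2\pi}},\qquad\text{so that } pq=\beta.
\end{equation}
Both are analytic near the imaginary axis, including at $\beta=0$. Define
\begin{align*}
\mathsf U_\rout&=e^{\frac{\pi i\beta}2}\begin{pmatrix}D_\beta(-i\zeta)\\-iqD_{\beta-1}(-i\zeta)\end{pmatrix}, &
\mathsf U_\rin&=e^{\frac{3\pi i\beta}2}\begin{pmatrix}D_\beta(i\zeta)\\ iqD_{\beta-1}(i\zeta)\end{pmatrix},\\
\mathsf V_\rR&=\begin{pmatrix}-pD_{-\beta-1}(\zeta)\\ D_{-\beta}(\zeta)\end{pmatrix}, &
\mathsf V_\rL&=e^{-\pi i\beta}\begin{pmatrix}pD_{-\beta-1}(-\zeta)\\ D_{-\beta}(-\zeta)\end{pmatrix}.
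\end{align*}
Formula \eqref{conn} with $x=-i\zeta$ and $\nu=\beta,\ \beta-1$ gives the two components of $\mathsf U_\rout-\mathsf U_\rin=\mathsf V_\rL$. With $x=\zeta$ and $\nu=-\beta-1,\ -\beta$, it gives those of $\mathsf V_\rL-\mathsf V_\rR=\gamma\mathsf U_\rout$; here one uses $\gamma=-2ie^{\pi i\beta}\sin\pi\beta$ and the reflection formula for $\Gamma$. So \eqref{rel} holds.

Consider $\mathsf U_\rout$, $\mathsf U_\rin$, $\mathsf V_\rR$, $\mathsf V_\rL$ in closed subsectors of
\begin{equation}\label{sectors}
|\arg\zeta-\varphi|<\tfrac{3\pi}4,\qquad \varphi=\tfrac\pi2,\ \tfrac{3\pi}2,\ 0,\ \pi,\ \text{ respectively},
\end{equation}
with $\zeta^{\pm\beta}$ defined by these arguments. Write
\[
\mathsf U_j=\begin{pmatrix}m_{11}\\ m_{21}\end{pmatrix}\zeta^\beta e^{\zeta^2/4},\qquad
\mathsf V_k=\begin{pmatrix}m_{12}\\ m_{22}\end{pmatrix}\zeta^{-\beta}e^{-\zeta^2/4}.
\]
Then \eqref{Dasy} gives, as $\zeta\to\infty$,
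\begin{equation}\label{m}
m=\begin{pmatrix}
1+\dfrac{\beta(\beta-1)}{2\zeta^2}+\Boh(\zeta^{-4}) & -\dfrac p\zeta+\Boh(\zeta^{-3})\\[10pt]
\dfrac q\zeta+\Boh(\zeta^{-3}) & 1-\dfrac{\beta(\beta+1)}{2\zeta^2}+\Boh(\zeta^{-4})
\end{pmatrix}.
\end{equation}
By Cauchy's estimate, this may be differentiated in $\zeta$ and in $\beta$. For imaginary $\beta$ the powers $\zeta^{\pm\beta}$ are bounded, so $m$ is also bounded near $\zeta=0$.

Finally, \eqref{rel} gives
\[
\det(\mathsf U_\rout,\mathsf V_\rR)=\det(\mathsf U_\rout,\mathsf V_\rL)=\det(\mathsf U_\rin,\mathsf V_\rL)=e^{-2\pi i\beta}\det(\mathsf U_\rin,\mathsf V_\rR).
\]
Each of these expressions equals $\det m$ where its two sectors overlap, and the four overlaps cover all directions. So $\det m$ extends to an entire function that tends to $1$ at infinity, whence $\det m=1$.

\begin{thebibliography}{99}\small

\bibitem{BW} E. Basor and H. Widom, Toeplitz and Wiener--Hopf determinants with piecewise continuous symbols, J. Funct. Anal. 50 (1983), 387--413.

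\bibitem{Ber} M. Bertola, The dependence on the monodromy data of the isomonodromic tau function, Comm. Math. Phys. 294 (2010), 539--579; corrigendum, arXiv:1601.04790.

\bibitem{BC} M. Bertola and M. Cafasso, The transition between the gap probabilities from the Pearcey to the Airy process: a Riemann--Hilbert approach, Int. Math. Res. Not. 2012, 1519--1568.

\bibitem{BK} P. M. Bleher and A. B. J. Kuijlaars, Large $n$ limit of Gaussian random matrices with external source, part III: double scaling limit, Comm. Math. Phys. 270 (2007), 481--517.

\bibitem{BB} T. Bothner and R. Buckingham, Large deformations of the Tracy--Widom distribution I: non-oscillatory asymptotics, Comm. Math. Phys. 359 (2018), 223--263.

\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo--Miwa--Ueno differential, Adv. Math. 345 (2019), 483--551.

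\bibitem{BH} E. Br\'ezin and S. Hikami, Level spacing of random matrices in an external source, Phys. Rev. E 58 (1998), 7176--7185.

\bibitem{CM} C. Charlier and P. Moreillon, On the generating function of the Pearcey process, Ann. Appl. Probab. 33 (2023); arXiv:2107.01859.

\bibitem{DXZ} D. Dai, S.-X. Xu and L. Zhang, On the deformed Pearcey determinant, Adv. Math. 400 (2022), 108291; arXiv:2007.12691.

\bibitem{DXZh} D. Dai, S.-X. Xu and L. Zhang, Gap probability for the hard edge Pearcey process, Ann. Henri Poincar\'e 24 (2023); arXiv:2204.04625.

\bibitem{Deift} P. Deift, Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach, Courant Lecture Notes 3, New York University, 1999.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, Ann. of Math. 174 (2011), 1243--1299.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.

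\bibitem{DV} S. Delvaux and B. Vet\H{o}, The hard edge tacnode process and the hard edge Pearcey process with non-intersecting squared Bessel paths, Random Matrices Theory Appl. 4 (2015); arXiv:1412.0831.

\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Cusp universality for random matrices I: local law and the complex Hermitian case, Comm. Math. Phys. 378 (2020), 1203--1278.

\bibitem{Gir} M. Girotti, Gap probabilities for the generalized Bessel process: a Riemann--Hilbert approach, Math. Phys. Anal. Geom. 17 (2014); arXiv:1309.7015.

\bibitem{Its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Soviet Math. Dokl. 24 (1981), 452--456.

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, Internat. J. Modern Phys. B 4 (1990), 1003--1037.

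\bibitem{ILP} A. R. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, Duke Math. J. 167 (2018), 1347--1432.

\bibitem{LW} K. Liechty and D. Wang, Nonintersecting Brownian bridges between reflecting or absorbing walls, Adv. Math. 309 (2017); arXiv:1608.08712.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov}.

\bibitem{TW} C. A. Tracy and H. Widom, The Pearcey process, Comm. Math. Phys. 263 (2006), 381--400.

\end{thebibliography}
\end{document}
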